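\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Hadamard's inequality and the square root law]{Hadamard's inequality and the square root law for lines on random hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_n$ be the average number of real lines on a Kostlan hypersurface of degree $2n-3$ in $\RP^n$, and let $C_n$ be the generic number of complex lines. We give a short proof of the theorem of Basu, Lerario, Lundberg and Peterson that
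\[ \lim_{n\to\infty}\frac{\log E_n}{\log C_n}=\frac12. \]
The combinatorial core of their argument is replaced by one application of Hadamard's inequality. A few more lines give $E_n\leq(2n-3)^{n-1}\leq\sqrt2\,n^{3/4}C_n^{1/2}$, where their bound has an exponential factor. We also recover their value $E_3=6\sqrt2-3$ from a symmetry argument.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lines on cubic surfaces}
Of the $27$ complex lines on a smooth real cubic surface, either $3$, $7$, $15$ or $27$ are real. Since the answer depends on the surface, one looks for an average. Basu, Lerario, Lundberg and Peterson \cite{BLLP} drew the equation from the \emph{Kostlan} ensemble (Section \ref{sec:kostlan}) and found that the average is
\[ E_3=6\sqrt2-3. \]
They expressed $E_3$ through the expected modulus of a random determinant, which they evaluated by finding a joint density by Fourier inversion. Ait El Manssour, Belotti and Meroni \cite{ABM} used the same density to treat all orthogonally invariant Gaussian cubics. In Theorem \ref{thm:cubic} we will see that the density is not needed: its rotational symmetry is enough, and this symmetry is evident from the start.

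\subsection{Lines in higher dimension}
Our main concern is the behaviour in large dimension. A generic hypersurface of degree $2n-3$ in $\CP^n$ contains a finite number $C_n$ of lines. Write $E_n$ for the average number of real lines on a Kostlan hypersurface of this degree in $\RP^n$. The main theorem of \cite{BLLP}, which is reported there to have been conjectured by B\"urgisser, is the \emph{square root law}:
\begin{equation}\label{eq:law}
\lim_{n\to\infty}\frac{\log E_n}{\log C_n}=\frac12.
\end{equation}

Half of this statement is deterministic. Okonek and Teleman \cite{OT} and Finashin and Kharlamov \cite{FK} showed that a generic real hypersurface of this degree contains at least $(2n-3)!!$ real lines, while Zagier \cite[Appendix]{GM} proved that $C_n\sim\sqrt{27/\pi}\,(2n-3)^{2n-7/2}$. The difficulty is to bound $E_n$ from above. In \cite{BLLP} both $E_n$ and $C_n$ are written in terms of random determinants, and the second moments of the real and the complex determinant are compared monomial by monomial. This takes two combinatorial lemmas on pairs of permutations, one to exclude cancellations in the Laplace expansion and one to control the cross terms in its square. The outcome is $E_n\leq\sqrt n\,b^nC_n^{1/2}$ for some constant $b>1$. We know of no other proof of \eqref{eq:law}.

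We will bound the real determinant by the product of the lengths of its columns (Proposition \ref{prop:upper}). In the monomial basis, used in \cite{BLLP}, this loses far too much (Remark \ref{rem:basis}). In a basis that is orthonormal for the Kostlan scalar product it loses at most an exponential factor, which does not affect \eqref{eq:law}. The two combinatorial lemmas, the second moment of the determinant and the complex random matrix all become unnecessary.

The remaining steps are not new in substance, but we prove them in a shortened form so that no result of \cite{BLLP} is assumed. The reduction to a determinant (Theorem \ref{thm:det}) and the use of its mean for the lower bound (Proposition \ref{prop:lower}) are due to \cite{BLLP}. To compute that mean we view the determinant as a wedge product of independent blocks, as in Breiding, B\"urgisser, Lerario and Mathis \cite[Section 5]{BBLM}. In place of Zagier's asymptotic formula we use an elementary estimate (Proposition \ref{prop:complex}), based on the expansion of $C_n$ in Catalan numbers that goes back to Harris \cite{Harris}; see also \cite{AV}. Beyond textbook facts, the only result we quote is van der Waerden's classical formula \eqref{eq:vdW} for $C_n$.

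The square root law is Theorem \ref{thm:sqrt}. After proving it we sharpen the upper bound (Proposition \ref{prop:sharp}), and arrive at the following inequalities for all $n\geq2$:
\[ (2n-3)!!\ \leq\ E_n\ \leq\ (2n-3)^{n-1}\ \leq\ \sqrt2\,n^{3/4}\,C_n^{1/2}. \]

\section{The real case}

\subsection{The Kostlan ensemble}\label{sec:kostlan}
Throughout the paper $n\geq2$ and
\[ m=n-1,\qquad d=2n-3=2m-1. \]
A Kostlan polynomial of degree $d$ is
\[ f=\sum_{|\alpha|=d}\Big(\frac{d!}{\alpha_0!\cdots\alpha_n!}\Big)^{1/2}\xi_\alpha\,x_0^{\alpha_0}\cdots x_n^{\alpha_n}, \]
where the $\xi_\alpha$ are independent standard Gaussians. Its law is invariant under $O(n+1)$, because its covariance is $\EE f(x)f(y)=\langle x,y\rangle^d$. The number $E_n$ is the expected number of lines of $\RP^n$ on which $f$ vanishes.

Let $V\simeq\R^{2m}$ be the space of real forms of degree $d$ in $x_0,x_1$. Lengths, volumes and determinants in $V$ will refer to the scalar product with orthonormal basis
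\[ e_k=\binom dk^{1/2}x_0^{d-k}x_1^k,\qquad k=0,\dots,d. \]

\subsection{Reduction to a determinant}
Expand $f$ along the line $\ell_0=\{x_2=\dots=x_n=0\}$:
\begin{equation}\label{eq:expand}
f=h(x_0,x_1)+\sum_{j=1}^m x_{j+1}\,g_j(x_0,x_1)+(\text{terms of degree $\geq2$ in }x_2,\dots,x_n).
\end{equation}
The forms $h,g_1,\dots,g_m$ and the remainder are independent, and $h$ is a standard Gaussian vector in $V$. Put $a_j=x_0g_j$ and $b_j=x_1g_j$. The coefficient of $x_0^{d-1-k}x_1^k$ in $g_j$ has variance
\[ \frac{d!}{(d-1-k)!\,k!}=(d-k)\binom dk=(k+1)\binom d{k+1}. \]
Hence the pairs $(a_j,b_j)$ are independent copies of the pair of vectors
\begin{equation}\label{eq:ab}
a=\sum_{k=0}^{d-1}\sqrt{d-k}\;\xi_k\,e_k,\qquad b=\sum_{k=0}^{d-1}\sqrt{k+1}\;\xi_k\,e_{k+1},
\end{equation}
where $\xi_0,\dots,\xi_{d-1}$ are independent standard Gaussians. Let $J$ be the $2m\times2m$ matrix with columns $a_1,b_1,\dots,a_m,b_m$, written in the basis $(e_k)$.

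\begin{thm}\label{thm:det}
The average number of real lines is
\[ E_n=\frac1{m!}\,\EE|\det J|. \]
\end{thm}

\begin{proof}
This is a case of the Kac--Rice formula, which here comes directly from the area formula \cite[Section 3.3]{EG}: for a $C^1$ map $G:\R^{2m}\to V$, a Borel set $B\subset\R^{2m}$ and a Borel function $\gamma\geq0$ on $V$,
\begin{equation}\label{eq:area}
\int_V\#\{u\in B: G(u)=y\}\,\gamma(y)\,dy=\int_B\gamma(G(u))\,|\det DG(u)|\,du.
\end{equation}

On the Grassmannian $Gr(2,n+1)$ of lines in $\RP^n$ consider the $O(n+1)$-invariant measure $\mu(B)=\EE\#\{\ell\in B: f|_\ell=0\}$, whose total mass is $E_n$. Use the chart that assigns to $u=(s_1,t_1,\dots,s_m,t_m)\in\R^{2m}$ the line
\[ \ell_u=\{x_{j+1}=s_jx_0+t_jx_1,\ j=1,\dots,m\}. \]
Substituting these equations in \eqref{eq:expand} gives $f|_{\ell_u}=h+G(u)$, where $G:\R^{2m}\to V$ is a random polynomial map, independent of $h$, with $G(0)=0$ and $DG(0)=J$. Take $\gamma(y)=(2\pi)^{-m}e^{-\|y\|^2/2}$, the density of $-h$. Averaging \eqref{eq:area} over $G$ shows that in this chart $\mu$ has the density
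\[ \rho(u)=\EE\big[\gamma(G(u))\,|\det DG(u)|\big]. \]
This function is finite and continuous by dominated convergence, and $\rho(0)=(2\pi)^{-m}\,\EE|\det J|$.

Being invariant and locally finite, $\mu$ is a constant multiple of the standard Riemannian volume. The coordinate vectors of the chart are orthonormal at $u=0$, so the constant is $\rho(0)$. Multiplying it by the volume
\[ |Gr(2,n+1)|=\frac{|O(n+1)|}{|O(2)|\,|O(n-1)|}=\frac{|S^n|\,|S^{n-1}|}{4\pi}=\frac{(2\pi)^m}{m!} \]
gives the statement.
\end{proof}

\subsection{The mean determinant and the lower bound}

\begin{prop}\label{prop:lower}
We have $\EE\det J=m!\,d!!$, and therefore $E_n\geq d!!$.
\end{prop}

\begin{proof}
By \eqref{eq:ab},
\[ \omega:=\EE(a\wedge b)=\sum_{k=0}^{d-1}\sqrt{(d-k)(k+1)}\;e_k\wedge e_{k+1}. \]
The determinant of $J$ is the coefficient of $e_0\wedge\dots\wedge e_d$ in $(a_1\wedge b_1)\wedge\dots\wedge(a_m\wedge b_m)$. By independence, its mean is the same coefficient in $\omega^{\wedge m}$. The only partition of $\{0,\dots,d\}$ into pairs of consecutive integers is $\{0,1\},\{2,3\},\dots,\{d-1,d\}$, and bivectors commute. Hence
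\[ \EE\det J=m!\prod_{k=0,2,\dots,d-1}\sqrt{(d-k)(k+1)}=m!\,d!!. \]
The inequality now follows from Theorem \ref{thm:det}.
\end{proof}

\section{The average for cubic surfaces}
This section is not used in the proof of the square root law.

\begin{thm}\label{thm:cubic}
A Kostlan cubic surface contains on average $E_3=6\sqrt2-3$ real lines.
\end{thm}

\begin{proof}
For $n=3$ there are independent standard Gaussian vectors $\xi,\eta\in\R^3$ such that
\[ J=\begin{bmatrix}
\sqrt3\,\xi_0&0&\sqrt3\,\eta_0&0\\
\sqrt2\,\xi_1&\xi_0&\sqrt2\,\eta_1&\eta_0\\
\xi_2&\sqrt2\,\xi_1&\eta_2&\sqrt2\,\eta_1\\
0&\sqrt3\,\xi_2&0&\sqrt3\,\eta_2
\end{bmatrix}. \]
As in \cite{BLLP}, we write the determinant in terms of the minors
\[ w=(w_0,w_1,w_2)=(\xi_1\eta_2-\xi_2\eta_1,\ \xi_2\eta_0-\xi_0\eta_2,\ \xi_0\eta_1-\xi_1\eta_0). \]
This gives
\[ \det J=3(w_1^2-2w_0w_2)=3\|w\|^2(1-2T^2),\qquad T=\frac{w_0+w_2}{\sqrt2\,\|w\|}. \]
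Now $w$ is the cross product $\xi\times\eta$, so its law is invariant under rotations. Thus $w/\|w\|$ is uniform on $S^2$ and independent of $\|w\|$. The variable $T$ is its component along a fixed unit vector, and is uniform on $[-1,1]$ by Archimedes' theorem. Since $\EE\|w\|^2=6$, Theorem \ref{thm:det} yields
\[ E_3=\frac12\cdot3\cdot6\int_0^1|1-2t^2|\,dt=9\cdot\frac{2\sqrt2-1}{3}=6\sqrt2-3.\qedhere \]
\end{proof}

\section{The complex case}
Van der Waerden \cite{vdW} computed $C_n$ by Schubert calculus. In the form recorded in \cite{GM}, with $[x^m]$ denoting the coefficient of $x^m$, his formula is
\begin{equation}\label{eq:vdW}
C_n=[x^m]\ (1-x)\prod_{j=0}^d(d-j+jx).
\end{equation}

\begin{prop}\label{prop:complex}
The number of complex lines satisfies
\[ \frac{d^{2m}}{2n^{3/2}}\leq C_n\leq d^{2m}. \]
\end{prop}

\begin{proof}
For $0\leq j<m$ set $p_j=4j(d-j)/d^2\in[0,1]$, and pair the factors of \eqref{eq:vdW} with indices $j$ and $d-j$:
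\[ (d-j+jx)\big(j+(d-j)x\big)=d^2\Big(p_j\,\frac{(1+x)^2}4+(1-p_j)\,x\Big). \]
Multiplying out these $m$ expressions shows that $C_n/d^{2m}$ is a convex combination of the numbers
\[ c_r=[x^m]\ (1-x)\frac{(1+x)^{2r}}{4^r}\,x^{m-r}=\frac1{(r+1)\,4^r}\binom{2r}r,\qquad 0\leq r\leq m. \]
We have $c_0=1$, and for $r\geq1$ the standard bounds $\frac1{2\sqrt r}\leq4^{-r}\binom{2r}r\leq1$ hold. As $r+1\leq n$, every $c_r$ lies between $1/(2n^{3/2})$ and $1$.
\end{proof}

\begin{remark}[The $27$ lines]
For $n=3$ we have $p_0=0$ and $p_1=\frac89$, and the convex combination above reads $C_3=81\big(\frac19\cdot1+\frac89\cdot\frac14\big)=27$.
\end{remark}

\section{Asymptotics}

\subsection{The upper bound}
The next proof takes the place of the combinatorial part of \cite{BLLP}.

\begin{prop}\label{prop:upper}
We have $E_n\leq(ed)^m$.
\end{prop}

\begin{proof}
Since $(d-k)+(k+1)=2m$ for every $k$, formula \eqref{eq:ab} gives
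\[ \EE\,\|a\|\,\|b\|\leq\tfrac12\,\EE\big(\|a\|^2+\|b\|^2\big)=md. \]
Hadamard's inequality says that $|\det J|\leq\prod_{j=1}^m\|a_j\|\,\|b_j\|$, and the $m$ factors are independent. By Theorem \ref{thm:det}, $E_n\leq(md)^m/m!\leq(ed)^m$.
\end{proof}

\begin{remark}[The choice of basis]\label{rem:basis}
In the monomial basis each column has mean square length $2^{d-1}d$, and the same argument gives only $E_n\leq\frac1{m!}(2^{d-1}d)^m\prod_{k=0}^d\binom dk^{-1/2}$. The logarithm of this bound is of order $n^2$, so it is of no use for \eqref{eq:law}.
\end{remark}

\subsection{The square root law}

\begin{thm}\label{thm:sqrt}
As $n\to\infty$ we have $\log E_n=n\log n+O(n)$ and $\log C_n=2n\log n+O(n)$. In particular,
\[ \lim_{n\to\infty}\frac{\log E_n}{\log C_n}=\frac12. \]
\end{thm}

\begin{proof}
Propositions \ref{prop:lower}, \ref{prop:upper} and \ref{prop:complex} give
\[ (m/e)^m\leq m!\leq d!!\leq E_n\leq(ed)^m,\qquad \frac{d^{2m}}{2n^{3/2}}\leq C_n\leq d^{2m}. \]
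Take logarithms, and recall that $m=n-1$ and $d=2n-3$.
\end{proof}

\subsection{Removing the exponential factor}
The factor $e^m$ in Proposition \ref{prop:upper} disappears if each pair of columns is first projected away from the preceding ones. This is the classical ``base times height'' method for Gaussian determinants. It applies here because the covariances of $a$ and $b$ add up to a scalar matrix.

\begin{prop}\label{prop:sharp}
For every $n\geq2$,
\[ E_n\leq(2n-3)^{n-1}\leq\sqrt2\,n^{3/4}\,C_n^{1/2}. \]
\end{prop}

\begin{proof}
By \eqref{eq:ab},
\begin{equation}\label{eq:iso}
\EE\big(aa^T+bb^T\big)=\diag(d,d-1,\dots,0)+\diag(0,1,\dots,d)=d\cdot I.
\end{equation}
The determinant of $J$ is a polynomial in independent Gaussians, and it has nonzero mean by Proposition \ref{prop:lower}. It is therefore almost surely nonzero. So the orthogonal projection $\Pi_j$ onto $\{a_1,b_1,\dots,a_{j-1},b_{j-1}\}^\perp$ almost surely has rank $2(m-j+1)$. Gram--Schmidt orthogonalization gives
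\[ |\det J|=\prod_{j=1}^m\|\Pi_ja_j\wedge\Pi_jb_j\|\leq\prod_{j=1}^mX_j,\qquad X_j=\tfrac12\big(\|\Pi_ja_j\|^2+\|\Pi_jb_j\|^2\big). \]
The variable $X_j$ depends only on the first $j$ pairs of columns. By \eqref{eq:iso}, its conditional expectation given the first $j-1$ pairs is the constant $\frac d2\tr\Pi_j=d(m-j+1)$. Integrating out the pairs from last to first, we obtain $\EE|\det J|\leq d^m\,m!$. The first inequality now follows from Theorem \ref{thm:det}, and the second from Proposition \ref{prop:complex}.
\end{proof}

\end{document}
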